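\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}{Convention}
\numberwithin{equation}{section}
\newenvironment{subproof}{\renewcommand{\qedsymbol}{$\triangleleft$}\begin{proof}}{\end{proof}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\VWA}{\mathrm{VWA}}
\newcommand{\VWMA}{\mathrm{VWMA}}
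\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Extremality of ergodic measures]{Extremality of ergodic measures of conformal dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das, Fishman, Simmons, and Urba\'nski proved that certain equilibrium states and Patterson--Sullivan measures of conformal dynamical systems are quasi-decaying, and hence strongly extremal. We treat arbitrary ergodic measures. For a rational function which is not a Latt\`es map, an ergodic measure of positive entropy is quasi-decaying if and only if it is not supported on a real algebraic curve. We also determine the exceptions for Latt\`es maps. For any Kleinian group, the boundary measure of an ergodic positive entropy probability measure of the geodesic flow is quasi-decaying unless that measure is carried by a proper totally geodesic submanifold. In both settings, strong extremality fails only when the measure charges an affine subspace consisting of very well multiplicatively approximable points. These results rest on a criterion for ergodic measures of infinite conformal iterated function systems with overlaps.
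\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For which dynamically defined measures is a typical point no better approximable by rationals than a Lebesgue typical point? We answer this question for all ergodic measures of positive entropy of rational functions and Kleinian groups, and we give a geometric criterion for iterated function systems.

Write $\langle t\rangle$ for the distance from $t$ to $\Z$. A point $x\in\R^d$ is \emph{very well approximable}, written $x\in\VWA_d$, if for some $\epsilon>0$ the inequality $\max_i\langle qx_i\rangle\le q^{-1/d-\epsilon}$ has infinitely many solutions $q\in\N$. The larger set $\VWMA_d$ is defined in the same way by the inequality $\prod_i\langle qx_i\rangle\le q^{-1-\epsilon}$. A measure is \emph{extremal} if it vanishes on $\VWA_d$, and \emph{strongly extremal} if it vanishes on $\VWMA_d$. Strong extremality was proved for nondegenerate manifolds by Kleinbock and Margulis \cite{KM}, for friendly measures by Kleinbock, Lindenstrauss, and Weiss \cite{KLW}, and for quasi-decaying measures by Das, Fishman, Simmons, and Urba\'nski \cite{DFSU1}.

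\begin{convention}
We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The closed $\rho$-neighborhood of $S$ is $\NN(S,\rho)$. Hyperplanes are affine. Invariant measures are probability measures.
\end{convention}

\begin{convention}
Nested proofs end with $\triangleleft$.
\end{convention}

\subsection{Quasi-decay}

\begin{definition}[\cite{DFSU1}]
A measure $\lambda$ on $\R^d$ is \emph{quasi-decaying} if, up to a null set, $\R^d$ is covered by countably many Borel sets $E$ with the following property. For $\lambda$-a.e.\ $x\in E$ and every $\gamma>0$ there are $C,\alpha>0$ such that
\[
\lambda\big(\NN(\LL,\beta\rho)\cap B(x,\rho)\cap E\big)\le C\beta^\alpha\lambda\big(B(x,\rho)\big)
\]
for all $0<\rho\le1$, all $0<\beta\le\rho^\gamma$, and all hyperplanes $\LL$.
\end{definition}

We use the following consequences of \cite[Theorems 1.3, 1.6, and 1.9]{DFSU1}.

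\begin{theorem}\label{known}
\textup{(i)} Quasi-decay is a local property. It is preserved by $C^2$ diffeomorphisms and inherited by absolutely continuous measures.

\textup{(ii)} Let $\lambda$ be quasi-decaying on a connected open set $U\subset\R^k$, let $f:U\to\R^d$ be a real-analytic embedding, and let $\mathcal A$ be the affine hull of $f(U)$. Then $f_*\lambda$ is strongly extremal unless $\mathcal A\subset\VWMA_d$, and extremal unless $\mathcal A\subset\VWA_d$.
\end{theorem}

By (i), a quasi-decaying measure vanishes on analytic submanifolds of positive codimension. A finite measure which is a countable sum of quasi-decaying measures is quasi-decaying, as one sees by splitting the space into sets on which one summand is comparable to the sum.

\subsection{Known conformal examples}
Extending \cite{KLW,Urbanski,SU}, the paper \cite[\S1.5]{DFSU2} establishes quasi-decay for three classes of measures:
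\begin{itemize}
\item Gibbs states of summable locally H\"older potentials, with finite Lyapunov exponent, for irreducible conformal iterated function systems (CIFSes);
\item equilibrium states of hyperbolic H\"older potentials for rational functions whose Julia set does not lie in a circle;
\item Patterson--Sullivan measures of irreducible geometrically finite groups.
\end{itemize}
The proofs use the Gibbs property or the conformal transformation law of the measure. To our knowledge, the only previous criterion for quasi-decay of a general ergodic measure of these systems is that it be exact dimensional of dimension greater than $d-1$ \cite[Theorem 1.5]{DFSU1}.

\subsection{Main results: arbitrary ergodic measures}
Let $(u_a)_{a\in A}$ be a CIFS with coding map $\pi:A^\N\to\R^d$ (see \S\ref{cifsdef}). The alphabet may be infinite and overlaps are allowed. An ergodic shift-invariant measure $\mu$ on $A^\N$ extends to a stationary process $\omega=(\omega_j)_{j\in\Z}$. Let $\nu_\omega$ be the conditional law of $\pi(\omega_1\omega_2\cdots)$ given the past $(\omega_j)_{j\le0}$.

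\begin{theorem}[Proven in Section \ref{secCIFS}]\label{thmCIFS}
If $\mu$ is ergodic with finite Lyapunov exponent, then exactly one of the following holds.
\begin{enumerate}
\item[(I)] The measure $\pi_*\mu$ and almost every $\nu_\omega$ are quasi-decaying.
\item[(II)] Almost every $\nu_\omega$ is supported on a real-analytic hypersurface.
\end{enumerate}
If the first letter has finite Shannon entropy, then in case \textup{(II)} the measure $\pi_*\mu$ is not quasi-decaying.
\end{theorem}

The entropy hypothesis is automatic for finite alphabets and under the open set condition. Suppose that the limit set lies in no analytic hypersurface and that every finite word has positive conditional probability given the past. Then (II) is impossible. Gibbs states have this property, so the theorem contains the first of the three results above.

In the other two settings we can describe the exceptional measures completely. Recall that $T$ is a \emph{Latt\`es map} if $T\circ\wp=\wp\circ L$ for a nonconstant holomorphic map $\wp:\C/\Lambda\to\Chat$ and an expanding affine self-map $L$ of the torus $\C/\Lambda$.

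\begin{theorem}[Proven in Section \ref{secrational}]\label{thmrational}
Let $T$ be a rational function of degree at least two, and let $\mu$ be an ergodic invariant measure of positive entropy, viewed as a measure on $\C=\R^2$.
\begin{enumerate}
\item[(i)] If $T$ is not a Latt\`es map, then $\mu$ is quasi-decaying if and only if it is not supported on a real algebraic curve. When there is such a curve, it can be chosen $T$-invariant.
\item[(ii)] If $T$ is a Latt\`es map, let $\widetilde\mu$ be an ergodic lift of $\mu$ to $\C/\Lambda$. Then $\mu$ fails to be quasi-decaying if and only if, for some nontrivial character $\xi:\C/\Lambda\to\R/\Z$, the measure $\xi_*\widetilde\mu$ charges a set of Hausdorff dimension zero.
\item[(iii)] For every $T$, the measure $\mu$ is strongly extremal if and only if it vanishes on every line contained in $\VWMA_2$. It is extremal if and only if it vanishes on every line contained in $\VWA_2$.
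\end{enumerate}
\end{theorem}

In particular, \emph{an ergodic measure of positive entropy which charges no line is strongly extremal}. Latt\`es maps do have to be excluded from (i). To see this, take $L(z)=2z$ on $\C/\Z[i]$, and let $\widetilde\mu$ be the product of Lebesgue measure with a nonatomic ergodic measure of zero entropy. Also, ``algebraic curve'' cannot be replaced by ``circle'' \cite{Muller}.

The closest predecessor of (i) is Eremenko's theorem \cite{Eremenko} that an analytic Jordan curve which is a repeller of a non-Latt\`es map is algebraic; see also \cite{EvS,JiXie,Sun}. In our situation no invariant curve is given, and the measure may live on a Cantor set.

Now let $G$ be a discrete group of isometries of $\HH^{d+1}$. An invariant measure $m$ of the geodesic flow on $G\backslash T^1\HH^{d+1}$ lifts to a measure $\lambda\otimes dt$. Here $\lambda$ is a $G$-invariant measure on pairs $(\xi^-,\xi^+)$ of distinct points of $\R^d\cup\{\infty\}$. A \emph{boundary measure} of $m$ is a finite measure with the same null sets as the projection of $\lambda$ to $\xi^+$. By a \emph{sphere} we mean a round sphere or an affine subspace, of any dimension.

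\begin{theorem}[Proven in Section \ref{secKlein}]\label{thmKlein}
Let $m$ be ergodic with positive entropy, and let $\nu$ be a boundary measure of $m$. Exactly one of the following holds.
\begin{enumerate}
\item[(I)] The measure $\nu$ is quasi-decaying.
\item[(II)] There is a sphere $\Sigma$ of dimension less than $d$ such that $\lambda$ is carried by $\bigcup_{g\in G}g\Sigma\times g\Sigma$.
\end{enumerate}
Moreover, $\nu$ is strongly extremal (resp.\ extremal) if and only if it vanishes on every affine subspace contained in $\VWMA_d$ (resp.\ $\VWA_d$).
\end{theorem}

\begin{corollary}\label{corPS}
If $G$ is nonelementary, preserves no proper sphere, and has finite Bowen--Margulis--Sullivan measure, then its Patterson--Sullivan measure is quasi-decaying.
\end{corollary}

This measure is finite for all geometrically finite groups \cite{Sullivan}, and also for some geometrically infinite ones \cite{Peigne}.

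The entropy assumption is needed in these theorems, because exact dimensional measures of dimension zero are never quasi-decaying \cite[\S1.4]{DFSU2}. We do not treat measures with zero Lyapunov exponent, or infinite invariant measures.

\medskip
{\bf Outline of the paper.} Section \ref{secdecay} contains two general estimates. In Section \ref{secCIFS} we prove Theorem \ref{thmCIFS}, together with a lemma comparing two pasts which are followed by the same long word. That lemma shows that the submanifold spanned by $\nu_\omega$, which is defined by the past, is also determined by the future. Sections \ref{secKlein} and \ref{secrational} reduce the other two settings to CIFSes and derive rigidity from this fact.

\section{Two decay estimates}\label{secdecay}

The first lemma is a stopping time version of the argument in \cite[\S4.1]{DFSU2}.

\begin{lemma}\label{martingale}
Let $(\FF_j)_{j\ge0}$ be a filtration and let $\zz$ be a bounded random vector in $\R^k$, $k\ge1$. Fix $s,\kappa\in(0,1)$ and $\chi,g\in(0,\infty)$. Suppose that the numbers $D_j>0$ and the events $G_j$ are $\FF_j$-measurable, and that almost surely:
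\begin{enumerate}
\item[(a)] $|\zz-\EE(\zz\mid\FF_j)|\le D_j$ and $D_{j+1}\le sD_j$;
\item[(b)] on $G_j$, we have $\PP\big(\dist(\zz,\LL)\le\kappa D_j\mid\FF_j\big)\le1-\kappa$ for every hyperplane $\LL$;
\item[(c)] $\frac1n\log(1/D_n)\to\chi$ and $\frac1n\sum_{j<n}1_{G_j}\to g$.
\end{enumerate}
Let $E$ be an event on which the convergence in \textup{(c)} is uniform, and let $\gamma>0$. Then
\begin{equation}\label{localdecay}
\PP\big(E\cap\{\zz\in\NN(\LL,\beta\rho)\cap B(x,\rho)\}\big)\le C\beta^\alpha\,\PP\big(\zz\in B(x,2\rho)\big)
\end{equation}
for all $x$, $\LL$, $0<\rho\le1$, and $0<\beta\le\rho^\gamma$. The constants $C,\alpha>0$ depend only on $\gamma,s,\kappa,\chi,g$ and the rates of convergence on $E$. Moreover, the law of $\zz$ is quasi-decaying.
\end{lemma}

\begin{proof}
Write $\zz_j=\EE(\zz\mid\FF_j)$, and choose $\ell\in\N$ with $3s^\ell\le\kappa$. Let $j_1$ be the first $j$ such that $G_j$ occurs and $D_j\le\rho/2$. Let $j_{i+1}$ be the first $j\ge j_i+\ell$ such that $G_j$ occurs. These are stopping times. Put
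\[
A_1=\{|\zz_{j_1}-x|\le3\rho/2\},\qquad A_i=\{\dist(\zz_{j_i},\LL)\le2D_{j_i}\}\quad(i\ge2).
\]
On $A_1$ we have $\zz\in B(x,2\rho)$. On $A_{i+1}$ we have $\dist(\zz,\LL)\le3D_{j_{i+1}}\le\kappa D_{j_i}$, so (b) gives $\PP(A_{i+1}\mid\FF_{j_i})\le1-\kappa$. Hence
\[
\PP(A_1\cap\dots\cap A_m)\le(1-\kappa)^{m-1}\,\PP\big(\zz\in B(x,2\rho)\big).
\]
On $E$, the number of $j$ for which $G_j$ occurs and $\beta\rho\le D_j\le\rho/2$ is
\[
(g/\chi)\log(1/\beta)+o\big(\log(1/(\beta\rho))\big)\qquad(\beta\to0).
\]
The error term is $o(\log(1/\beta))$, because $\beta\le\rho^\gamma$. So for small $\beta$ we have $D_{j_m}\ge\beta\rho$ on $E$, where $m=\lfloor\frac{g}{2\chi\ell}\log(1/\beta)\rfloor$. The event on the left of \eqref{localdecay} then implies $A_1,\dots,A_m$, which proves \eqref{localdecay}. Larger $\beta$ are absorbed in $C$.

Let $\lambda$ be the law of $\zz$. By Egorov's theorem there are increasing events $E_i$ as above with $\PP(E_i)\to1$. Let $\lambda_i=\zz_*(\PP|_{E_i})$ and $F_i=\{d\lambda_i/d\lambda\ge1/2\}$. The sets $F_i$ cover $\lambda$-almost all of $\R^k$, and
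\[
\lambda\big(\NN(\LL,\beta\rho)\cap B(x,\rho)\cap F_i\big)\le2C\beta^\alpha\lambda\big(B(x,2\rho)\big).
\]
By \cite[Lemma 3.2]{DFSU1}, for $\lambda$-a.e.\ $x$ and every $\epsilon>0$ we have $\lambda(B(x,2\rho))\lesssim\rho^{-\epsilon}\lambda(B(x,\rho))$ for all $\rho\le1$. Taking $\epsilon=\alpha\gamma/2$ gives quasi-decay.
\end{proof}

The next lemma passes from hyperplanes to level sets, in the spirit of \cite[Theorem 1.3]{DFSU1}. For $Q\in\N$, call a real function $f$ \emph{$Q$-regular on $K\subset\R^k$} if:
\begin{itemize}
\item $f$ is smooth on $\NN(K,1/Q)$, and its partial derivatives of orders $0,\dots,Q+1$ are bounded by $Q$ there;
\item at each point of $K$, some partial derivative of order between $0$ and $Q$ has modulus at least $1/Q$.
\end{itemize}

\begin{lemma}\label{sublevel}
Let $\nu,\lambda$ be measures of mass at most one on $\R^k$, with $\nu$ carried by $K$. Suppose that
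\begin{equation}\label{hyp}
\nu\big(\NN(\LL,\beta\rho)\cap B(x,\rho)\big)\le C\beta^\alpha\lambda\big(B(x,2\rho)\big)
\end{equation}
for all $x\in K$, $\LL$, $\rho\le1/2$, and $\beta\le\rho^{1/2}$. If $f$ is $Q$-regular on $K$, then $\nu(|f|\le r)\le C'r^{\alpha'}$ for all $r>0$. Here $C',\alpha'>0$ depend only on $C,\alpha,k,Q$.
\end{lemma}

\begin{proof}
Put $r_j=r^{10^{-j}}$. We may assume that $r_Q$ is small in terms of $k$ and $Q$. Let $x\in K$ satisfy $|f(x)|\le r$. Let $j+1$ be the least order for which some derivative of order $j+1$ has modulus greater than $r_{j+1}$ at $x$. Then $0\le j<Q$, and $x$ belongs to
\[
Z=\{y\in K:|g(y)|\le r_j,\ |\nabla g(y)|>r_j^{1/10}\}
\]
for some derivative $g$ of $f$ of order $j$. The number of these sets $Z$ is bounded.

Cover $Z$ by balls of radius $\rho=r_j^{1/2}$, centered in $Z$, whose doubles have bounded overlap. By Taylor's formula, the part of $Z$ in each ball lies within $O(r_j^{9/10})$ of a hyperplane. So \eqref{hyp} applies with $\beta=O(r_j^{2/5})\le\rho^{1/2}$. Summing over the balls gives $\nu(Z)\lesssim r_j^{2\alpha/5}$.
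\end{proof}

\begin{corollary}\label{QDsublevel}
Let $\lambda$ be a quasi-decaying probability measure and let $\lambda(F_0)>0$. There is a set $F\subset F_0$ of positive measure such that Lemma \ref{sublevel} applies to $\nu=\lambda|_F$ and $K=F$.
\end{corollary}

\begin{proof}
Take a set $E$ from the definition of quasi-decay with $\lambda(E\cap F_0)>0$. The constants for $\gamma=1/2$ are uniform on some $F'\subset E\cap F_0$ of positive outer measure. Put $F=E\cap F_0\cap\overline{F'}$. If $x\in F$, then $B(x,\rho)\subset B(x',3\rho/2)\subset B(x,2\rho)$ for some $x'\in F'$. This gives \eqref{hyp}.
\end{proof}

\section{Ergodic measures of CIFSes}\label{secCIFS}

\subsection{Definitions}\label{cifsdef}
Let $V\subset\R^d$ be bounded, open, and connected, and let $X\subset V$ be nonempty and compact. A \emph{CIFS} is a countable family of injective conformal maps $u_a:V\to V$ ($a\in A$) such that:
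\begin{itemize}
\item $u_a(X)\subset X$ and $\|u_a'\|:=\sup_V|u_a'|\le s$, for a fixed $s<1$;
\item the compositions $u_w=u_{w_1}\circ\dots\circ u_{w_n}$ satisfy $|u_w'|\asymp\|u_w'\|$ on $V$, uniformly in the word $w$.
\end{itemize}
Every CIFS in the sense of \cite{DFSU2} is of this form.

Fix an ergodic measure $\mu$ whose Lyapunov exponent is finite, that is, $\int\log(1/\|u'_{\omega_1}\|)\,d\mu<\infty$. Let $\PP$ be its extension to $A^\Z$, let $\sigma$ be the shift, and let $\FF_j$ be generated by $(\omega_i)_{i\le j}$. Write $\omega_1^n=\omega_1\cdots\omega_n$. The \emph{past} of $\omega$ is $\omega^-=(\omega_j)_{j\le0}$, and its \emph{future} is $(\omega_j)_{j\ge1}$. The point $\pi(\omega)$ is defined by $\{\pi(\omega)\}=\bigcap_nu_{\omega_1^n}(X)$. By Birkhoff's theorem, $\frac1n\log(1/\|u'_{\omega_1^n}\|)$ tends almost surely to a constant $\chi\in(0,\infty)$.

\subsection{Linearizing coordinates}
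We use a classical construction; compare \cite{BF,LM}. Suppose that $d\ge2$. Fix $x_*\in X$ and put
\[
\psi_w=Du_w(x_*)^{-1}\big(u_w-u_w(x_*)\big).
\]
These maps satisfy $|\psi_w'|\asymp1$. They are holomorphic if $d=2$ and M\"obius if $d\ge3$. So their closure $\Psi$ is a compact family of injective conformal maps on $V$, with locally uniform bounds on all derivatives. In particular, $u_w(X)$ has diameter $O(\|u_w'\|)$.

Apply Taylor's formula to $u_a$ at $u_w(x_*)$. It gives $\psi_{aw}=\psi_w+O(s^{|w|})$ on a fixed ball around $x_*$. By compactness and the identity theorem, the limit
\[
\psi_\omega=\lim_{n\to\infty}\psi_{\omega_{-n}\cdots\omega_0}\in\Psi
\]
exists on $V$. It depends only on the past. Since $\psi_v\circ u_w$ and $\psi_{vw}$ differ by a similarity, we get
\begin{equation}\label{linear}
\psi_\omega\circ u_{\omega_1^j}=S_{\omega,j}\circ\psi_{\sigma^j\omega},
\end{equation}
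where $S_{\omega,j}$ is a similarity of ratio $\asymp\|u'_{\omega_1^j}\|$.

Put $\yy(\omega)=\psi_\omega(\pi(\omega))$, and let $W_\omega$ be the affine hull of $\psi_\omega(\Supp\nu_\omega)$. Almost surely $(u_{\omega_1})_*\nu_{\sigma\omega}\ll\nu_\omega$, and therefore $S_{\omega,1}(W_{\sigma\omega})\subset W_\omega$. By ergodicity, $k=\dim W_\omega$ is almost surely constant, and
\begin{equation}\label{equivariant}
S_{\omega,j}(W_{\sigma^j\omega})=W_\omega,\qquad S_{\omega,j}(\yy(\sigma^j\omega))=\yy(\omega).
\end{equation}

If $d=1$, we take $\psi_\omega=\mathrm{id}$ and $S_{\omega,j}=u_{\omega_1^j}$. This map multiplies distances by a factor $\asymp\|u'_{\omega_1^j}\|$. Since hyperplanes are points, that is all we need in this section.

\begin{proposition}\label{decay}
Suppose that $k\ge1$.
\begin{enumerate}
\item[(a)] Almost surely, $(\psi_\omega)_*\nu_\omega$ is quasi-decaying as a measure on $W_\omega$.
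\item[(b)] There are events $E$ of probability arbitrarily close to one with the following property. For each $Q$ there are $C,\alpha>0$ such that, for almost every past,
\[
\PP\big(E\cap\{|f(\yy)|\le r\}\mid\FF_0\big)\le Cr^\alpha
\]
for all $r>0$ and all functions $f$ on $W_\omega$ which are $Q$-regular on $W_\omega\cap\psi_\omega(X)$.
\item[(c)] If $k=d$, then $\pi_*\mu$ is quasi-decaying.
\end{enumerate}
\end{proposition}

\begin{proof}
The measure $(\psi_\omega)_*\nu_\omega$ spans $W_\omega$. By compactness there is $\kappa_0(\omega)>0$ such that it gives mass at most $1-\kappa_0$ to the $\kappa_0$-neighborhood of every hyperplane of $W_\omega$. Choose a constant $\kappa_0$ which works on a set $G\in\FF_0$ of positive probability. Put $G_j=\sigma^{-j}G$ and $D_j=K\|u'_{\omega_1^j}\|$, where $K$ is a large constant.

Condition on the past and take $\zz=\yy\in W_\omega$. The conditional law of $\pi(\sigma^j\omega)$ given $\FF_j$ is $\nu_{\sigma^j\omega}$. So \eqref{equivariant} gives hypothesis (b) of Lemma \ref{martingale}, with $\kappa$ independent of the past. Hypothesis (a) is clear, and (c) follows from Birkhoff's theorem. This proves part (a). For part (b), choose $E$ by Egorov's theorem with respect to $\PP$. The constants in \eqref{localdecay} are then independent of the past, and Lemma \ref{sublevel} applies.

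For part (c), take $\zz=\pi(\omega)$ and do not condition. Given $\FF_j$, the point $\zz$ lies in $u_{\omega_1^j}(X)$. On this set, $\psi_\omega$ is within $O(D_j^2)$ of a similarity of ratio $\asymp1$. So if $\zz$ is within $\kappa'D_j$ of a given hyperplane, then $\yy$ is within $O(\kappa'D_j+D_j^2)$ of an $\FF_j$-measurable hyperplane. For small $\kappa'$, hypothesis (b) therefore holds for all $j$ beyond a fixed $j_0$. Replace $G_j$ by $\emptyset$ for $j\le j_0$ and apply Lemma \ref{martingale}.
\end{proof}

\subsection{Proof of Theorem \ref{thmCIFS}}
If $k=d$, then (I) holds by Proposition \ref{decay} and Theorem \ref{known}(i). This excludes (II). If $k<d$, choose an affine function $\ell_\omega$ with unit gradient which vanishes on $W_\omega$. Then $\nu_\omega$ is supported on the zero set of $f_\omega=\ell_\omega\circ\psi_\omega$, so (II) holds.

Now suppose that the first letter has finite entropy. By the theorems of Birkhoff and Shannon--McMillan--Breiman, both $-\frac1n\log\PP(\omega_1^n\mid\omega^-)$ and $-\frac1n\log\PP(\omega_1^n)$ tend to the entropy of the process. So almost surely
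\begin{equation}\label{SMB}
\PP(\omega_1^n\mid\omega^-)=e^{o(n)}\,\PP(\omega_1^n).
\end{equation}
Assume for contradiction that $k<d$ and that $\bar\mu=\pi_*\mu$ is quasi-decaying. The functions $f_\omega$ are $Q$-regular on $X$ for a fixed $Q$. By Corollary \ref{QDsublevel}, there is $F\subset X$ with $\bar\mu(F)>0$ and $\bar\mu(F\cap\{|f_\omega|\le r\})\lesssim r^\alpha$, uniformly in $\omega$.

Fix $\epsilon>0$ with $e^\epsilon s^\alpha<1$. Given the past, call a word $w\in A^n$ \emph{good} if
\[
0<\PP(w\mid\omega^-)\le e^{\epsilon n}\mu[w]\quad\text{and}\quad\mu([w]\cap\pi^{-1}F)\ge\mu[w]/2 .
\]
By \eqref{SMB} and martingale convergence, the probability that $\omega_1^n$ is good has lower limit at least $\bar\mu(F)$. On the other hand, if $w$ is good then $u_w(X)$ meets $\Supp\nu_\omega$, so $|f_\omega|\le Cs^n$ on $u_w(X)$. Therefore
\[
\sum_{w\text{ good}}\PP(w\mid\omega^-)\le2e^{\epsilon n}\,\bar\mu\big(F\cap\{|f_\omega|\le Cs^n\}\big)\lesssim(e^\epsilon s^\alpha)^n\to0 .
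\]
This is a contradiction. \qed

\subsection{Two pasts followed by the same word}
Let $\PP_n$ be the law of a pair $(\omega,\tau)$ of $\PP$-distributed sequences which satisfy $\omega_1^n=\tau_1^n$ and are conditionally independent given this word. Note that $\PP_n\ll\PP\otimes\PP$.

\begin{lemma}\label{twopasts}
Suppose that $k\ge1$ and that the first letter has finite entropy.
\begin{enumerate}
\item[(a)] Fix $Q$ and $\epsilon>0$. To each pair $(\omega^-,\tau^-)$ in a measurable set $\mathcal B$, assign measurably a function $f$ on $W_\omega$ which is $Q$-regular on $W_\omega\cap\psi_\omega(X)$. Then
\[
\PP_n\big(\mathcal B\cap\{|f(\yy(\omega))|\le e^{-\epsilon n}\}\big)\to0 .
\]
\item[(b)] Let $Z$ be a measurable function of the past with values in a compact metric space. If $\dist(Z(\omega),Z(\tau))\to0$ in $\PP_n$-probability, then $Z$ agrees almost surely with a function of the future.
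\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $E,C,\alpha$ from Proposition \ref{decay}(b). Under $\PP_n$, the law of $(\omega,\tau^-)$ has density $\PP(\omega_1^n\mid\tau^-)/\PP(\omega_1^n)$ with respect to the product of its marginals. By \eqref{SMB} applied to $\tau$, this density is at most $e^{\alpha\epsilon n/2}$ outside a set of $\PP_n$-probability $o(1)$. Under the product measure, we may fix both pasts and apply Proposition \ref{decay}(b). So the probability in question is at most
\[
1-\PP(E)+o(1)+Ce^{\alpha\epsilon n/2}e^{-\alpha\epsilon n}.
\]
Let $n\to\infty$, and then let $\PP(E)\to1$.

(b) For a Lipschitz function $\varphi$, we have
\[
2\big\|\varphi(Z)-\EE(\varphi(Z)\mid\omega_1^n)\big\|_2^2=\int|\varphi(Z(\omega))-\varphi(Z(\tau))|^2\,d\PP_n\to0 .
\]
So $\varphi(Z)$ is measurable with respect to the future.
\end{proof}

\section{Kleinian groups}\label{secKlein}

\subsection{Coding}
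After a conjugation, choose a pair of finite points in $\Supp\lambda$. Choose open balls $V^\pm$ around them with disjoint closures, and smaller concentric closed balls $X^\pm$. Fix $o\in\HH^{d+1}$. On each geodesic from $\frac12X^-$ to $\frac12X^+$, take the unit tangent vector at the point nearest to $o$. These vectors form a cross-section to the flow.

Since $m$ has positive entropy, it is aperiodic. So the cross-section has a Borel subset $E$ of positive $\lambda$-measure which injects into the quotient and whose return time $t$ is bounded below by a constant as large as we please. The return map $R$ preserves $\lambda|_E$ and is ergodic. By the formulas of Kac and Abramov, $t$ is integrable and $R$ has positive entropy.

For $v\in E$, choose $g=g(v)\in G$ measurably so that the time $t(v)$ image of $v$ is $gR(v)$. Then $\dist(o,go)=t+O(1)$. Since $t$ is large, $g$ maps the complement of $V^-$ into $X^+$, and $g^{-1}$ maps the complement of $V^+$ into $X^-$. Both do so with spherical derivative $\asymp e^{-t}$. Thus the maps $g(v)$ form a CIFS on $V^+$, and their inverses form a CIFS on $V^-$.

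Put $\omega_j=g(R^{j-1}v)$. Then
\[
\xi^+(v)=\pi(\omega),\qquad\xi^-(v)=\lim_{n\to\infty}\omega_0^{-1}\omega_{-1}^{-1}\cdots\omega_{-n}^{-1}(\infty).
\]
So $\omega$ determines $v$, and the process $\omega$ has positive entropy. Its Lyapunov exponent is finite because $t$ is integrable. The entropy of its first letter is finite because, in addition, $\sum_{g\in G}e^{-(d+1)\dist(o,go)}<\infty$.

We have $k\ge1$. Otherwise the past would determine both $\xi^+$ and $\xi^-$, hence $\omega_1$, and the entropy would vanish. By ergodicity, $\nu$ is equivalent to a convergent sum $\sum_gc_g\,g_*\bar\mu$ with $c_g>0$, where $\bar\mu$ is the law of $\pi(\omega)$.

\subsection{Proof of Theorem \ref{thmKlein}}
If $k=d$, then $\bar\mu$ is quasi-decaying, and hence so is $\nu$. This excludes (II) and gives strong extremality.

Suppose now that $1\le k<d$. The map $\psi_\omega$ is M\"obius, with pole $\xi^-$. So
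\[
\Sigma_\omega=\psi_\omega^{-1}(W_\omega\cup\{\infty\})
\]
is the smallest sphere containing $\xi^-$ and $\Supp\nu_\omega$. It is a function of the past, and $\omega_1(\Sigma_{\sigma\omega})=\Sigma_\omega$ by \eqref{equivariant}.

\begin{claim}\label{atom}
The law of $\Sigma_\omega$ has an atom.
\end{claim}

\begin{subproof}
Identify a boundary point $\xi$ with a null vector $\widehat\xi\in S^d\times\{1\}\subset\R^{d+1,1}$. M\"obius maps then act linearly, by $g\widehat\xi=|g'(\xi)|^{-1}\widehat{g\xi}$, where the derivative is spherical. Let $P_\omega$ be the span of $\{\widehat\xi:\xi\in\Sigma_\omega\}$.

The space $P_\omega$ contains $\widehat\xi^+$ and $\widehat\xi^-$, and these two points are uniformly separated. So the Lorentz form is uniformly positive definite on the Lorentz complement $P_\omega^\perp$. It induces a norm on $\R^{d+1,1}/P_\omega$ which is uniformly comparable to the Euclidean quotient norm.

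For a $\PP_n$-distributed pair $(\omega,\tau)$ and $j\in\{0,n\}$, let
\[
B_j:P_{\sigma^j\omega}\to\R^{d+1,1}/P_{\sigma^j\tau}
\]
be the natural map. We use the Euclidean norm on its domain. Then $\|B_j\|\lesssim1$, and $\|B_0\|$ is comparable to the distance between $P_\omega$ and $P_\tau$ in the Grassmannian.

The element $g=\omega_1\cdots\omega_n=\tau_1\cdots\tau_n$ preserves the Lorentz form, and it carries the two subspaces at time $n$ to those at time $0$. So $|B_nv|=|B_0gv|$ for all $v$. Taking $v=\widehat\xi^+(\sigma^n\omega)$ gives
\[
\|B_n\|\gtrsim s^{-n}\,|B_0\widehat\xi^+(\omega)| .
\]
For bounded $y$, the null vector of $\psi_\omega^{-1}(y)$ is $M_\omega(1,y,|y|^2)$ times a scalar $\asymp1$. Here $M_\omega$ ranges over a compact set of invertible matrices. Suppose that $B_0\ne0$. Then
\[
y\mapsto B_0M_\omega(1,y,|y|^2)/\|B_0\|
\]
is a polynomial map of degree at most two on $W_\omega$, with coefficients of size $\asymp1$. It depends only on the two pasts. One of its coordinates is $Q$-regular, for a fixed $Q$. By Lemma \ref{twopasts}(a), we have $|B_0\widehat\xi^+(\omega)|\gtrsim s^{n/2}\|B_0\|$ with probability tending to one. So with $\PP_n$-probability tending to one,
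\begin{equation}\label{growth}
\|B_n\|\gtrsim s^{-n/2}\|B_0\| .
\end{equation}

Since $\|B_n\|\lesssim1$, Lemma \ref{twopasts}(b) shows that $\Sigma_\omega$ is also a function of the future. It contains $\xi^+$ and $\xi^-$. It therefore contains the smallest sphere $\Sigma'_\omega$ which contains $\xi^+$ and the support of the conditional law of $\xi^-$ given the future.

Now $\Sigma'_\omega$ is the sphere attached in the same way to the time-reversed process and the CIFS on $V^-$. Applying the argument above to that system gives the opposite inclusion, so $\Sigma'_\omega=\Sigma_\omega$.

The construction of $\PP_n$ is symmetric under the reversal $j\mapsto n+1-j$, which exchanges $B_0$ and $B_n$. So \eqref{growth} for the reversed system says that $\|B_0\|\gtrsim s^{-n/2}\|B_n\|$ with probability tending to one. For large $n$, the two inequalities force $B_0=0$. Thus $\PP_n(\Sigma_\omega=\Sigma_\tau)>0$ for some $n$. Since $\PP_n\ll\PP\otimes\PP$, the claim follows.
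\end{subproof}

Let $\Sigma$ be an atom. By ergodicity, $\Sigma_\omega\in G\Sigma$ almost surely. Both endpoints lie in $\Sigma_\omega$, so (II) holds.

It remains to consider extremality. By Proposition \ref{decay}(a), each $g_*\nu_\omega$ is the image of a quasi-decaying measure on $W_\omega$ under a M\"obius map onto $g\Sigma_\omega$. By Theorem \ref{known}(ii), it is strongly extremal unless the affine hull of $g\Sigma_\omega$ lies in $\VWMA_d$. Only countably many hulls occur. So if $\nu$ vanishes on the exceptional ones, then almost surely none of them occurs, and integrating over $\omega$ shows that $\nu$ is strongly extremal. The converse is trivial, and the argument for $\VWA_d$ is identical. \qed

\begin{proof}[Proof of Corollary \ref{corPS}]
A finite Bowen--Margulis--Sullivan measure is ergodic, and its entropy is the critical exponent of $G$, which is positive \cite{OP,PPS}. For this measure, $\lambda$ is equivalent to $\nu\otimes\nu$, where $\nu$ is the Patterson--Sullivan measure.

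Suppose that (II) holds, with $\Sigma$ as in the proof above. By Proposition \ref{decay}(a), $\nu$ vanishes on spheres of dimension less than $k$. So almost every point lies in only one translate of $\Sigma$. Choose $g$ with $g\Sigma\neq\Sigma$. The set $\Sigma\times g\Sigma$ has positive $\lambda$-measure, but almost none of its pairs lie in a common translate. This contradicts (II).
\end{proof}

\section{Rational functions}\label{secrational}

Call $T$ \emph{exceptional} if it is a Latt\`es map or is conjugate to a power map or to a Chebyshev polynomial, up to sign. Let $J$ be the Julia set and $m_T$ the measure of maximal entropy. This measure has continuous local potentials and satisfies $T^*m_T=(\deg T)\,m_T$.

\subsection{Coding}\label{ratcoding}
By Ruelle's inequality, the Lyapunov exponent of $\mu$ is positive. Consider the natural extension, whose points are full orbits $(x_j)_{j\in\Z}$. For almost every orbit, the inverse branches of $T^n$ along $(x_{-n})$ are univalent on a disc around $x_0$ which does not depend on $n$, and they contract it exponentially \cite[\S11.2]{PU}.

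After an affine change of coordinate, put $V=D(0,1)$ and $X=\overline D(0,10^{-3})$. We may arrange that there is a set $E$ of orbits, of positive measure, on which $x_0\in\frac12X$, these branches are defined on $2V$, and the contraction is uniform. As in Section \ref{secKlein}, we shrink $E$ so that its return time $t$ is bounded below by a large constant.

To an orbit in $E$ attach the branch $u$ of $T^{-t}$ on $2V$ with $u(x_t)=x_0$. Then $u(2V)\subset X$ and $\|u'\|\le1/2$. By Koebe's theorem these branches form a CIFS. Successive returns define a stationary ergodic process $\omega$ with $\pi(\omega)=x_0$.

The sequence $\omega$ determines the orbit, so the process has positive entropy. The return time is integrable, and at most $(\deg T)^t$ letters have return time $t$. So the Lyapunov exponent and the entropy of the first letter are finite. The past of $\omega$ and the point $x_0$ together determine the orbit, so $k\ge1$ as before. The law $\bar\mu$ of $\pi(\omega)$ satisfies
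\begin{equation}\label{spread}
\bar\mu\ll\mu\ll\sum_{j\ge0}2^{-j}T^j_*\bar\mu .
\end{equation}
These measures have no atoms, and $T^j$ is a local diffeomorphism off a finite set. So $\mu$ is quasi-decaying if $k=2$.

\subsection{Fiber products of iterates}
We need the following theorem of Levin \cite{Levin}, in the form given in \cite[\S2.3]{DFG}.

\begin{theorem}\label{levin}
Suppose that $T$ is not exceptional, and let $U$ be a connected open set meeting $J$. Then only finitely many holomorphic maps $g:U\to\Chat$ satisfy $g^*m_T=m_T$ on $U$.
\end{theorem}

Following \cite{DFG}, we combine it with Ahlfors' five islands theorem \cite{Bergweiler}. That theorem states that, given five discs with disjoint closures, every nonconstant meromorphic function on $\C$ has an inverse branch on one of them.

\begin{lemma}\label{fiber}
Suppose that $T$ is not exceptional. There is $N$ such that the following holds for all $t$. If $f_1,\dots,f_N$ are distinct nonconstant meromorphic functions on a punctured disc and $T^t\circ f_1=\dots=T^t\circ f_N$, then they extend meromorphically across the puncture.
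\end{lemma}

\begin{proof}
Fix five discs meeting $J$ with disjoint closures. Let $N$ exceed the number of maps given by Theorem \ref{levin} on each of them. The map $(f_1,\dots,f_N)$ lifts to the normalization $Y$ of an irreducible component of the curve $\{T^t(z_1)=\dots=T^t(z_N)\}$. The coordinate functions on $Y$ are distinct and nonconstant.

Suppose that $Y$ has genus at most one. Composing with a nonconstant map $\C\to Y$, we get distinct nonconstant meromorphic functions $g_1,\dots,g_N$ on $\C$ for which $T^t\circ g_i$ does not depend on $i$. Then $g_i^*m_T$ does not depend on $i$ either. Let $b$ be an inverse branch of $g_1$ on one of the five discs. The $N$ maps $g_i\circ b$ are distinct and pull $m_T$ back to itself, which is impossible.

So $Y$ has genus at least two. By Picard's theorem, a holomorphic map from a punctured disc to $Y$ extends across the puncture.
\end{proof}

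\subsection{Proof of Theorem \ref{thmrational}(i)}
A measure supported on a real algebraic curve is not quasi-decaying. For power and Chebyshev maps, $J$ lies in an invariant circle. So we may assume that $T$ is not exceptional and that $k=1$. We must find an invariant real algebraic curve which carries $\mu$.

Take $x_*=0$, so that $\Psi$ consists of normalized univalent functions on the unit disc. For $\psi\in\Psi$ and a line $W$ meeting $\psi(X)$, let $r_W$ be the reflection in $W$, and put $\varsigma=\psi^{-1}\circ r_W\circ\psi$. By Koebe's estimates, this antiholomorphic map is defined on $U=D(0,1/20)$ and maps $U'=D(0,1/100)$ into $U$. These maps form a compact family, which we equip with the uniform distance on $U'$. Let $\varsigma_\omega$ be the map given by $(\psi_\omega,W_\omega)$. It fixes $\pi(\omega)$.

\begin{claim}\label{future}
The map $\varsigma_\omega$ is almost surely a function of the future.
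\end{claim}

\begin{subproof}
Fix $\eta>0$, and let $\mathcal B$ be the set of pairs of pasts with $\dist(\varsigma_\omega,\varsigma_\tau)\ge\eta$. For $y\in W_\omega\cap D(0,1/40)$, put
\[
f(y)=|\varsigma_\tau(z)-z|^2,\qquad z=\psi_\omega^{-1}(y).
\]
This function is real-analytic. On $\mathcal B$ it is not identically zero, since otherwise $\varsigma_\tau$ and $\varsigma_\omega$ would agree on an arc, and hence on $U$. The same is true on the compact set of all data $(\psi,W,\psi',W')$ whose reflections are at distance at least $\eta$. So on $\mathcal B$, the function $f$ is $Q$-regular with $Q$ depending only on $\eta$.

Under $\PP_n$ we have $|\pi(\omega)-\pi(\tau)|\lesssim s^n$, and $\varsigma_\tau$ fixes $\pi(\tau)$. So $f(\yy(\omega))\lesssim s^{2n}$. Lemma \ref{twopasts}(a) gives $\PP_n(\mathcal B)\to0$, and Lemma \ref{twopasts}(b) finishes the proof.
\end{subproof}

We now complexify. Let $e_\omega$ be a unit vector along $W_\omega$. For small $z$, put
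\[
\phi_\omega(z)=\psi_\omega^{-1}\big(\yy(\omega)+e_\omega z\big),\qquad\Phi_\omega(z)=\big(\phi_\omega(z),\overline{\phi_\omega(\bar z)}\big).
\]
Near $0$, the map $\Phi_\omega$ parametrizes the graph $\Gamma_\omega$ of the holomorphic function $\overline{\varsigma_\omega}$. Put $\overline T(w)=\overline{T(\bar w)}$ and $F=T\times\overline T$. By \eqref{linear} and \eqref{equivariant},
\begin{equation}\label{poincare}
\Phi_\omega(z)=F^{t_n}\circ\Phi_{\sigma^{-n}\omega}(\ell_nz).
\end{equation}
Here $t_n$ is the sum of the last $n$ return times, and $\ell_n$ is a nonzero real number with $|\ell_n|\lesssim s^n$. All the maps $\Phi_\omega$ are defined on a common disc. So \eqref{poincare} extends $\Phi_\omega$ to a holomorphic map $\C\to\Chat^2$.

The use of a nonhyperbolic Riemann surface in the next step follows \cite{Eremenko}; see also \cite{Inou}.

\begin{claim}\label{algebraic}
Almost surely, $\Gamma_\omega$ lies in an irreducible algebraic curve $Y_\omega\subset\Chat^2$.
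\end{claim}

\begin{subproof}
Let $\mathcal G$ be the set of irreducible germs of complex curves in $\Chat^2$. The normalizations of local curves serve as charts, and they make each component of $\mathcal G$ a Riemann surface. Let $\iota=(\iota_1,\iota_2):\mathcal G\to\Chat^2$ send a germ to its base point. Every nonconstant holomorphic map from a Riemann surface to $\Chat^2$ lifts to $\mathcal G$. The map $F$ is finite and open, so the preimage of a local curve is a curve which is finite over it. Hence $F$ induces a finite branched covering from each component of $\mathcal G$ onto a component.

Let $N$ be as in Lemma \ref{fiber}. By symmetry it also works for $\overline T$. Since the entropy is positive, the conditional law of the past given the future is almost surely nonatomic. Fix a typical future. By Claim \ref{future}, there are $N$ distinct typical pasts with this future and with the same reflection $\varsigma$. They define $N$ distinct backward orbits $(x^i_{-j})_{j\ge0}$ of the same point $x_0$. Choose $t$ such that the points $x^i_{-t}$ are distinct.

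Let $p\in\mathcal G$ be the germ at $(x_0,\bar x_0)$ of the graph of $\overline\varsigma$, and let $S$ be the component containing $p$. Take $t_n\ge t$ in \eqref{poincare}. For each $i$ we get a nonconstant map $\Theta_i:\C\to\Chat^2$ with
\[
\Theta_i(0)=\big(x^i_{-t},\overline{x^i_{-t}}\big),
\]
such that $F^t\circ\Theta_i$ parametrizes $p$ near $0$. The component $S_i$ containing the lift of $\Theta_i$ is not hyperbolic. Neither is $S$. So each of these surfaces is $\Chat$, $\C$, $\C^*$, or a torus.

Let $\widetilde S$ be the union of the components $S_i$. The finite branched covering $\widetilde S\to S$ induced by $F^t$ extends to the compactifications. In particular, it has finitely many branch values.

The function $\iota_1$ takes at least $N$ values on the fiber over $p$, and hence on all nearby fibers. By the identity theorem, it takes at least $N$ values on the fiber over every point of $S$ outside a countable set.

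Suppose that $S$ has a puncture. Take a punctured disc around it which contains no branch values, and a finite cover of this disc over which $\widetilde S$ is trivial. The sheets of $\widetilde S$, followed by $\iota_1$, give at least $N$ distinct nonconstant meromorphic functions on the cover. Composing any of them with $T^t$ gives the pullback of $\iota_1|_S$. By Lemma \ref{fiber}, $\iota_1|_S$ extends meromorphically across the puncture. The same argument with $\overline T$ applies to $\iota_2$.

So $\iota_1$ and $\iota_2$ are meromorphic on the compactification of $S$. They are therefore algebraically dependent.
\end{subproof}

\begin{claim}\label{finite}
Outside a null set, $\varsigma_\omega$ takes only finitely many values.
\end{claim}

\begin{subproof}
The curve $Y_\omega$ is invariant under $(z,w)\mapsto(\bar w,\bar z)$, because $\varsigma_\omega$ is an involution near $\pi(\omega)$. So the two projections $\iota_1,\iota_2$ from its normalization have the same degree. The signed measure $\iota_1^*m_T-\iota_2^*m_{\overline T}$ thus has total mass zero and continuous local potentials. It equals $dd^cv_\omega$ for a continuous function $v_\omega$, which is unique up to an additive constant.

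The oscillation $\osc v_\omega=\max v_\omega-\min v_\omega$ is a Borel function of the curve. Indeed, the irreducible curves of a given bidegree can be stratified so that their normalizations form smooth families, and the oscillation is continuous on each stratum.

By \eqref{poincare}, $F^t$ maps $Y_\omega$ onto $Y_{\sigma\omega}$, where $t$ is the first return time. The induced map of normalizations pulls $v_{\sigma\omega}$ back to $(\deg T)^tv_\omega$ plus a constant. Hence
\[
\osc v_{\sigma\omega}=(\deg T)^t\osc v_\omega .
\]
By Poincar\'e recurrence, $\osc v_\omega=0$ almost surely. On $\Gamma_\omega$ this says that $\varsigma_\omega^*m_T=m_T$ on $U$.

Fix one typical $\tau$. The holomorphic maps $\varsigma_\tau\circ\varsigma_\omega$ pull $m_T$ back to itself on $U'$, and $U'$ meets $J$. Theorem \ref{levin} now gives the claim.
\end{subproof}

So $Y_\omega$ takes finitely many values. By recurrence, a value taken with positive probability is periodic under $F$. Let $Z$ be the union of the curves in its orbit, and put $\mathcal C=\{z:(z,\bar z)\in Z\}$. This is a real algebraic curve with $T(\mathcal C)\subset\mathcal C$. It contains $\pi(\omega)$ with positive probability, so $\mu(\mathcal C)>0$. By ergodicity, $\mu(\mathcal C)=1$. \qed

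\subsection{Proof of Theorem \ref{thmrational}(ii)}\label{lattes}
Lift $L$ to a map $L(z)=cz+b$ of $\C$. Represent the orbit of a $\widetilde\mu$-random point by points $x_0,x_1,\dots$ of a bounded fundamental domain. The letters $\omega_j=L(x_{j-1})-x_j$ take finitely many values in $\Lambda$, and $x_{j-1}=L^{-1}(x_j+\omega_j)$. This defines a finite CIFS of similarities on a large disc about $x_*=0$, with $\pi(\omega)=x_0$ and $\psi_\omega=\mathrm{id}$. Again the entropy is positive, so $k\ge1$. The law $\bar\mu$ of $x_0$ satisfies $\wp_*\bar\mu=\mu$. By Theorem \ref{known}(i), $\mu$ is quasi-decaying if and only if $\bar\mu$ is.

Suppose that $\bar\mu$ is quasi-decaying, and let $\ell:\C\to\R$ be a nonzero linear function. By Corollary \ref{QDsublevel} and the mass distribution principle, $\ell$ maps every set of positive measure to a set of positive dimension. This proves one implication.

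Conversely, suppose that $k=1$. Let $\theta(\omega)$ be the direction of the line $W_\omega$. Then $\theta(\sigma\omega)$ is $\theta(\omega)$ rotated by $\arg c$. Let $\lambda_\theta$ be the conditional law of $W_\omega$ given its direction. It is a measure on a family of parallel lines. We claim that almost surely
\begin{equation}\label{zerodim}
\lambda_{\theta(\omega)}\big(B(W_\omega,r)\big)=r^{o(1)}\qquad(r\to0).
\end{equation}
The event $\PP(\omega_1^n\mid\theta)\le n^{-2}\PP(\omega_1^n)$ has probability at most $n^{-2}$. So by the Borel--Cantelli lemma and \eqref{SMB}, almost surely $\PP(\omega_1^n\mid\omega^-)\le e^{o(n)}\PP(\omega_1^n\mid\theta)$. Fix a typical past and $\epsilon>0$. For large $n$, the words $w\in A^n$ with
\[
0<\PP(w\mid\omega^-)\le e^{\epsilon n}\PP(w\mid\theta)
\]
have total probability at least $1/2$ given the past. So their total probability given $\theta$ is at least $e^{-\epsilon n}/2$. For each such word, $u_w(X)$ meets $W_\omega$ and has diameter $O(|c|^{-n})$. Since every line $W_\tau$ passes through $\pi(\tau)$, this proves \eqref{zerodim}.

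We next show that $\theta$ is a lattice direction with positive probability. Choose an event $E$ of positive probability on which \eqref{zerodim} holds uniformly and Proposition \ref{decay}(b) applies. For each direction, the lines $W_\omega$ with $\omega\in E$ having that direction are covered by $|c|^{o(n)}$ strips of width $|c|^{-2n}$.

Call a direction \emph{$n$-resonant} if some nonzero $v\in\Lambda$ with $|v|\le C|c|^n$ lies within $|c|^{-2n}$ of the line through $0$ in that direction. Here $C$ is a large constant.

Condition on the past. This fixes $W_\omega$ and $\theta(\sigma^n\omega)$. We have
\[
W_{\sigma^n\omega}=L^n(W_\omega)-v,\qquad v=L^n(x_0)-x_n\in\Lambda .
\]
Two possible values of $v$ differ by at most $C|c|^n$, and each value determines $x_0$ to within $O(|c|^{-n})$. If $\theta(\sigma^n\omega)$ is not $n$-resonant, then each strip accounts for at most one value of $v$. By Proposition \ref{decay}(b),
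\[
\PP\big(\omega\in E,\ \sigma^n\omega\in E,\ \theta(\sigma^n\omega)\text{ is not $n$-resonant}\big)\le|c|^{o(n)-\alpha n}.
\]
Now use stationarity and the Borel--Cantelli lemma. For almost every $\omega\in E$, the direction $\theta(\omega)$ is $n$-resonant for all large $n$ with $\sigma^{-n}\omega\in E$. By Birkhoff's theorem, these times $n_i$ satisfy $n_{i+1}/n_i\to1$. The corresponding lattice vectors satisfy
\[
|v_i\wedge v_{i+1}|\lesssim|c|^{n_{i+1}-2n_i}\to0 .
\]
So they are eventually multiples of a single primitive vector, and that vector has direction $\theta(\omega)$.

Thus some lattice direction $\theta_0$ has positive probability. By \eqref{zerodim}, $\lambda_{\theta_0}$ is carried by a set of Hausdorff dimension zero. A nontrivial character which is constant along lines of direction $\theta_0$ has the required property. \qed

\subsection{Proof of Theorem \ref{thmrational}(iii)}
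The conditions are clearly necessary, and there is nothing more to prove if $\mu$ is quasi-decaying. So assume that $k=1$.

Consider the measures $T^j_*\nu_\omega$ from \S\ref{ratcoding} if $T$ is not a Latt\`es map, and the measures $\wp_*\nu_\omega$ from \S\ref{lattes} if it is. By \eqref{spread} or by $\wp_*\bar\mu=\mu$, it suffices to prove that they are almost surely strongly extremal. By Proposition \ref{decay}(a), each is a countable sum of images of quasi-decaying measures on intervals under analytic embeddings. By Theorem \ref{known}(ii), such an image is strongly extremal unless its arc lies in a line contained in $\VWMA_2$.

We claim that only countably many lines contain such arcs with nonzero measure. If $T$ is not a Latt\`es map, then $\mu$ is carried by a real algebraic curve $\mathcal C$, and so is almost every $T^j_*\nu_\omega$. A line charged by one of these nonatomic measures meets $\mathcal C$ in infinitely many points. So it is one of the finitely many lines contained in $\mathcal C$.

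If $T$ is a Latt\`es map and $\wp$ maps an arc of a line $W$ into a line $\LL$, then $\wp\circ r_W=r_\LL\circ\wp$ on $\C$ by the identity theorem. So $r_W$ permutes the critical points of $\wp$. These form a countable set containing three noncollinear points. This leaves countably many choices for $W$, and hence for $\LL$.

By hypothesis, those of these countably many lines which lie in $\VWMA_2$ are $\mu$-null. So almost surely none of them is charged by the measures above, and $\mu$ is strongly extremal. The same proof works with $\VWA_2$. \qed

\end{document}
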